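\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{The minimum duration of parametric two-qubit gates that are insensitive to ZZ crosstalk and drive-phase errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parametric iSWAP gates have been found to suffer more than controlled-Z (CZ) gates from ZZ crosstalk and from an unstable drive phase. We determine how much time it takes to remove this sensitivity, for every two-qubit gate and under arbitrary single-qubit control. With an exchange rate of at most $\Omega$, the shortest gate that is independent of an unknown ZZ coupling and identical at two drive phases $\pm\eta_0$ lasts $2\Theta/(\Omega\cos\eta_0)$, where $\Theta$ is the sum of the moduli of its Weyl coordinates. Immunity to ZZ is therefore free for the CZ gate and exactly doubles the duration of the iSWAP gate. Cancelling ZZ only to first, second or third order still requires a factor of at least $5/3$, $1.83$ or $1.96$. We give an iSWAP sequence of the optimal duration that removes ZZ exactly and also cancels drive-phase errors and both qubit detunings to first order. All results are analytical and refer to two-level qubits.
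\end{abstract}

\maketitle

\section{Introduction}

A noisy quantum processor has a limited time in which to run its gates~\cite{Preskill}. Pulse sequences that refocus coherent errors use up part of this time. Whether a native two-qubit gate is worth protecting thus depends on the shortest duration that any protected version of it can have.

A modulated tunable coupler provides several native gates on one device~\cite{McKay,Roth}. Ganzhorn \emph{et al.}~\cite{Ganzhorn} compared two of them and measured errors of $0.9\%$ for the CZ gate and $1.3\%$ for the iSWAP gate. They traced the difference to ZZ crosstalk and to the phase of the drive. Hardware remedies have since been developed~\cite{Sung,Tiwari,Machino}, and a parametric iSWAP gate has reached a fidelity of $99.92\%$ with a coupler designed for small ZZ~\cite{Inoue}.

For control remedies, the minimum time of any two-qubit gate is known when the Hamiltonian is known~\cite{Khaneja,Vidal,Childs,Yuan}, including exchange with a calibrated ZZ term~\cite{Chen}. Unknown terms can be removed by echoes that isolate one Ising coupling~\cite{Hill}, by decoupling pulses during the exchange~\cite{DArrigo,Qiu}, or by dynamically corrected gates~\cite{Khodjasteh,Hao}. These constructions give upper bounds on the time. Time-optimal robust pulses are known for a single qubit~\cite{ZengBarnes}. Zeng and Deng~\cite{ZengDeng} give a general first-order construction with a fourfold overhead and a lower bound that does not depend on the target gate. Balada Gaggioli~\cite{Balada} obtains exact first-order minima for the identity and leaves other gates open. Both lower bounds constrain the total Hamiltonian, so they vanish when single-qubit drives are fast. To our knowledge, the minimum time of a ZZ-immune entangling gate has not been determined.

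Following the classification of Ref.~\cite{Ganzhorn}, we treat
\begin{enumerate}[label=(\Alph*),start=2]
\itemsep-3pt
\item an unknown offset of the drive phase,
\item slow drifts of the qubit frequencies,
\item qubit frequency shifts caused by the drive, and
\item an unknown ZZ coupling.
\end{enumerate}
Spurious tones (type A) and decoherence (type F) are not corrected here.

We find the exact time cost of immunity to type E errors and to a two-valued type B error, and we show that types C and D add nothing to it. The observation of Ref.~\cite{Ganzhorn} about two particular pulses thereby becomes a quantitative statement about all exchange-based protocols. We also give an iSWAP sequence that meets the limit.

\section{Description of the model}

We set $\hbar=1$ and define
\begin{align*}
A_x&=\tfrac12(XX+YY), & B_x&=\tfrac12(XX-YY),\\
A_y&=\tfrac12(XY-YX), & B_y&=\tfrac12(XY+YX),\\
A_z&=\tfrac12(IZ-ZI), & B_z&=\tfrac12(IZ+ZI).
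\end{align*}
The $A_k$ act as Pauli matrices on the odd doublet $\{\ket{10},\ket{01}\}$ and vanish on the even doublet $\{\ket{00},\ket{11}\}$. The reverse holds for the $B_k$. All six commute with $ZZ$. In the frame of the qubits,
\begin{align}
H={}&\frac{u(t)}{2}\big[\cos(\varphi(t)+\eta)A_x+\sin(\varphi(t)+\eta)A_y\big]\nonumber\\
&+\frac{\zeta}{4}ZZ+\frac{\delta_1}{2}ZI+\frac{\delta_2}{2}IZ+H_{\rm loc}(t).
\label{eq:H}
\end{align}
A \emph{protocol} of duration $T$ consists of a piecewise continuous amplitude $0\le u(t)\le\Omega$, phase $\varphi(t)$ and traceless single-qubit Hamiltonian $H_{\rm loc}(t)$ of any strength. It may also contain finitely many instantaneous gates from ${\rm SU}(2)\otimes{\rm SU}(2)$. The errors $\eta$ (type B), $\delta_{1,2}$ (types C and D) and $\zeta$ (type E) are constant during a gate. We write $U(\eta,\zeta)\in{\rm SU}(4)$ for the propagator at $\delta_{1,2}=0$ and $\|\cdot\|$ for the operator norm. The average error per gate is $\epsilon=\frac45(1-|\Tr G^\dagger U|^2/16)$ for a target $G$.

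Every $G\in{\rm SU}(4)$ can be written as~\cite{Khaneja,Kraus}
\begin{equation}
G=c\,k_1\,e^{-\frac i2(\theta_1XX+\theta_2YY+\theta_3ZZ)}\,k_2,
\label{eq:KAK}
\end{equation}
with $k_{1,2}\in{\rm SU}(2)\otimes{\rm SU}(2)$, $c^4=1$ and Weyl coordinates $\pi/2\ge\theta_1\ge\theta_2\ge|\theta_3|$. We define
\begin{equation}
\Theta=\theta_1+\theta_2+|\theta_3|.
\end{equation}
Without errors, the minimum duration of $G$ is $\max(2\theta_1,\Theta)/\Omega$~\cite{Vidal}. The bare iSWAP gate $e^{-i\pi A_x/2}$ takes $T_0=\pi/\Omega$.

We call a protocol \emph{immune at jitter $\eta_0$} if
\begin{equation}
U(\eta_0,\zeta)=U(-\eta_0,\zeta)=G
\label{eq:immune}
\end{equation}
for all $\zeta$ in some open interval, however small. Here $G$ is any one ${\rm SU}(4)$ representative of the gate. For $\eta_0=0$ this asks for ZZ immunity alone. For $\eta_0>0$ it also covers a pulse generator that may start one clock cycle late~\cite{Ganzhorn}. The global phases in Eq.~(\ref{eq:immune}) agree automatically if $\epsilon<3/16$ between the two drive phases (see \emph{Supplementary Material}, Sec.~\ref{s:phase}).

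\section{Characterization of the fastest immune gates}

For every gate and every $0\le\eta_0<\pi/2$, the infimum of the duration over all immune protocols is
\begin{equation}
T_{\min}=\frac{2\Theta}{\Omega\cos\eta_0}.
\label{eq:main}
\end{equation}
It is attained for $\eta_0=0$. For $\eta_0=\pi/2$ no immune protocol exists unless $G$ is a product of single-qubit gates. Table~\ref{tab:gates} lists examples.

\begin{table}[t]
\caption{Minimum durations without errors~\cite{Vidal} and with immunity to ZZ [Eq.~(\ref{eq:main}), $\eta_0=0$]. All gates are built from the exchange drive.\label{tab:gates}}
\begin{ruledtabular}
\begin{tabular}{lccc}
gate & $\Theta$ & unprotected & immune\\ \hline
CZ & $\pi/2$ & $T_0$ & $T_0$\\
$\sqrt{\rm iSWAP}$ & $\pi/2$ & $T_0/2$ & $T_0$\\
iSWAP & $\pi$ & $T_0$ & $2T_0$\\
SWAP & $3\pi/2$ & $3T_0/2$ & $3T_0$
\end{tabular}
\end{ruledtabular}
\end{table}

To prove the lower bound we take transposes in the magic Bell basis~\cite{Makhlin,Childs}. In this basis single-qubit gates are real orthogonal, one-body Pauli operators are antisymmetric and two-body Pauli operators are symmetric. Let $U_\pm(t)$ and $H_\pm(t)$ belong to $\eta=\pm\eta_0$ and to the same $\zeta$, and set
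\begin{equation}
M(t)=U_-^{\mathsf T}(t)\,U_+(t).
\end{equation}
For $\eta_0=0$ this is the matrix whose spectrum underlies the known speed limit~\cite{Childs}. Instantaneous single-qubit gates leave $M$ unchanged. Between them $\dot M=-iMK$, where $K=U_+^\dagger(H_++H_-^{\mathsf T})U_+$. All one-body terms cancel in the sum,
\begin{equation}
H_++H_-^{\mathsf T}=u\cos\eta_0\,(\cos\varphi\,A_x+\sin\varphi\,A_y)+\frac\zeta2ZZ.
\end{equation}
Whatever the single-qubit control, the eigenvalues of $K$ are therefore
\begin{equation}
\pm u(t)\cos\eta_0-\frac\zeta2,\qquad\frac\zeta2,\qquad\frac\zeta2.
\label{eq:spec}
\end{equation}

A matrix in ${\rm SU}(4)$ has a unique list of \emph{reduced phases} $\alpha_1\ge\dots\ge\alpha_4\ge\alpha_1-2\pi$ with zero sum such that its eigenvalues are $e^{-i\alpha_j}$. We use two facts, both proved in Sec.~\ref{s:eigen}. First, if $M(0)=\mathbf 1$ and $K$ is traceless with $a(t)\le K(t)\le b(t)$, the reduced phases of $M(T)$ obey
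\begin{equation}
\int_0^T a\,dt\le\alpha_4,\qquad\alpha_1\le\int_0^T b\,dt.
\label{eq:speed}
\end{equation}
Second, the reduced phases of $G^{\mathsf T}G$ obey
\begin{equation}
\max(\alpha_1,-\alpha_4)\ge\Theta.
\label{eq:theta}
\end{equation}

The Dyson series shows that $U(\eta,\zeta)$ is an entire function of $\zeta$. Equation~(\ref{eq:immune}) thus extends from an interval to all $\zeta$, and $M(T)=G^{\mathsf T}G$ for all $\zeta$. This is an identity for Eq.~(\ref{eq:H}), so the device need not reach large $\zeta$. We abbreviate
\begin{equation}
w=\Omega\cos\eta_0,\qquad\tau=wT/2.
\end{equation}
At $\zeta=w$, Eq.~(\ref{eq:spec}) gives $K\le w/2$ and hence $\alpha_1\le\tau$. At $\zeta=-w$ it gives $K\ge-w/2$ and hence $-\alpha_4\le\tau$. Both inequalities concern the same matrix $G^{\mathsf T}G$. Equation~(\ref{eq:theta}) then yields $\tau\ge\Theta$, which is the lower bound. For $\eta_0=\pi/2$ it forces $\Theta=0$.

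The matching protocol for $\eta_0=0$ is the familiar echo~\cite{Hill}. A drive of length $t=\vartheta/\Omega$ produces $e^{-i\vartheta A_x/2}e^{-i\zeta tZZ/4}$. Repeating it between two $XI$ pulses replaces $A_x$ by $B_x$ and $ZZ$ by $-ZZ$. The product is $e^{-i\vartheta XX/2}$ for every $\zeta$. Three such echoes with $\vartheta=|\theta_k|$, conjugated by single-qubit gates, give Eq.~(\ref{eq:KAK}) in the time $2\Theta/\Omega$. For $\eta_0>0$ we replace each drive by a composite pulse that produces the same exchange rotation exactly at both $\pm\eta_0$. Its length tends to $\vartheta/w$ (Sec.~\ref{s:jitter}). This proves Eq.~(\ref{eq:main}).

Equation~(\ref{eq:main}) is stronger than the known limit evaluated at the worst $\zeta$. By Ref.~\cite{Vidal}, a SWAP gate needs at most $3T_0/2$ for every known $\zeta$. It needs $3T_0$ when $\zeta$ is unknown.

\section{Characterization of the protected {i}SWAP gate}

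The echo above is aimed at ZZ only. The sequence in Table~\ref{tab:seq} has the same optimal duration $2T_0$ and corrects all four error types. The drive stays at amplitude $\Omega$ during six windows separated by $\pi$ pulses. Windows 1--4 perform the swap and are decoupled by simultaneous pulses, an idea used in Refs.~\cite{DArrigo,Qiu}. Windows 5 and 6 undo the ZZ phase.

\begin{table}[t]
\caption{The protected iSWAP gate. The listed pulse follows each window, and $P$ is the product of all earlier pulses. In windows 5 and 6 the drive phase switches from $0$ to $\pi$ at the midpoint.\label{tab:seq}}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
window & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
length$/T_0$ & $1/6$ & $1/3$ & $1/3$ & $1/6$ & $1/2$ & $1/2$\\
$\varphi$ & $0$ & $0$ & $0$ & $0$ & $0,\pi$ & $0,\pi$\\
pulse & $XX$ & $XX$ & $XX$ & $IX$ & $XX$ & $IX$\\
frame $P$ & $II$ & $XX$ & $II$ & $XX$ & $XI$ & $IX$\\
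sign $s$ & $+$ & $-$ & $+$ & $-$ & $+$ & $-$
\end{tabular}
\end{ruledtabular}
\end{table}

With $\delta_\pm=\delta_2\pm\delta_1$, the toggled Hamiltonian $PHP$ in windows 1--4 is
\begin{equation}
\frac\Omega2(\cos\eta\,A_x+s\sin\eta\,A_y)+\frac s2(\delta_-A_z+\delta_+B_z)+\frac\zeta4ZZ.
\label{eq:tog1}
\end{equation}
In windows 5 and 6, with $g=\cos\varphi=\pm1$, it is
\begin{equation}
\frac{g\Omega}2(\cos\eta\,B_x+s\sin\eta\,B_y)+\frac s2(\delta_-B_z+\delta_+A_z)-\frac\zeta4ZZ.
\label{eq:tog2}
\end{equation}
The ZZ terms commute with all other terms and act for equal times with opposite signs, so they cancel exactly. This includes a drive-induced ZZ shift, since the amplitude is the same in all windows. The $\delta_+$ terms also cancel exactly. They act only on the undriven doublet, and $s$ averages to zero in each half of the sequence.

The remaining errors are $\eta$ and $d=\delta_-/\Omega$. On the odd doublet they rotate with the exchange angle $v=\Omega t$. Their first-order effect is proportional to
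\begin{equation}
\int_0^\pi s\,e^{iv}dv=-2i\big(e^{i\pi/6}-e^{i\pi/2}+e^{5i\pi/6}\big)=0.
\label{eq:zero}
\end{equation}
On the even doublet, windows 5 and 6 make the same excursion with opposite signs of $d$. Including all higher orders (Sec.~\ref{s:seq}), the propagator satisfies
\begin{equation}
\|U-e^{-i\pi A_x/2}\|\le1.2\,\eta^2+0.5\,d^2
\label{eq:seqbound}
\end{equation}
up to a fixed global phase, for $|\eta|,|d|\le1$ and for arbitrary $\zeta$ and $\delta_+$. Hence $\epsilon\le\frac45(1.2\eta^2+0.5d^2)^2$. By Eq.~(\ref{eq:main}), no iSWAP gate that is independent of $\zeta$ can be shorter.

\section{Discussion of gate errors}

We now go through the error types and relax the requirement of exact cancellation.

\paragraph{Phase errors -- type B:}
Table~\ref{tab:seq} removes a small phase error to first order at no extra cost. A finite jitter costs the factor $1/\cos\eta_0$. For two phases that differ by $\pi$ there is no useful approximation either. At $\zeta=0$, Eq.~(\ref{eq:spec}) gives $M=\mathbf 1$, so $U(\eta+\pi,0)$ is the complex conjugate of $U(\eta,0)$ in the magic basis. The iSWAP gate is orthogonal to its own conjugate because $\Tr G^{\mathsf T}G=0$. The two values of $|\Tr G^\dagger U|^2/16$ thus add up to at most one, and the mean error is at least $2/5$ for any protocol of any length.

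The unsynchronized electronics of Ref.~\cite{Ganzhorn} produced four phases spaced by about $\pi/3$. Immunity at two neighboring values requires $2.31\,T_0$. The outer two values differ by about $\pi$, where the obstruction above applies. The CZ gate of that experiment escapes it by passing through $\ket{20}$, a state outside Eq.~(\ref{eq:H}).

\paragraph{Frequency drifts and shifts -- types C and D:}
These errors do not change Eq.~(\ref{eq:main}). Along the protocols of Sec.~\ref{s:jitter}, the effect of bounded detunings tends to zero while the duration tends to $T_{\min}$. A ZZ coupling to an idle neighbor is a detuning conditioned on the state of that neighbor. It is therefore covered by Eq.~(\ref{eq:seqbound}) as well.

\paragraph{ZZ-type errors -- type E:}
In practice one would accept a gate that is only approximately correct and only partly protected. Suppose that $U(\pm\eta_0,0)=Ge^{-iE_\pm}$ with traceless Hermitian $E_\pm$ and $\|E_\pm\|\le\kappa$, and let $\Theta_\kappa=\Theta-2\kappa>0$. We measure the remaining sensitivity by the exposure time
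\begin{equation}
T_{ZZ}=4\max_\pm\|\partial_\zeta U(\pm\eta_0,0)\|,
\end{equation}
which equals $T_0$ for the bare iSWAP gate. Every protocol obeys (Sec.~\ref{s:order})
\begin{equation}
(2\pi+\Theta_\kappa)\,T+2\pi\,T_{ZZ}\ge\frac{\Theta_\kappa(4\pi+\Theta_\kappa)}{\Omega\cos\eta_0}.
\label{eq:trade}
\end{equation}
For the iSWAP gate with $\kappa=\eta_0=0$ this reads
\begin{equation}
3\,T+2\,T_{ZZ}\ge5\,T_0,
\label{eq:325}
\end{equation}
with equality for the bare gate. First-order robustness, $T_{ZZ}=0$, thus requires $T\ge5T_0/3$. If the first $n\ge1$ derivatives in $\zeta$ vanish, then either $\tau\ge\Theta_\kappa$ or
\begin{equation}
\tau+4\arcsin\frac{(\tau/4)^{n+1}}{(n+1)!}\ge\Theta_\kappa.
\label{eq:order}
\end{equation}
For the same iSWAP gate this gives $T/T_0>1.83$, $1.96$ and $1.99$ for $n=2$, $3$ and $4$. The duration of the sequence in Table~\ref{tab:seq} is therefore at most $20\%$ above the optimum at first order, and at most $2.1\%$ above it at third order.

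A simultaneous bSWAP tone~\cite{Roth} of amplitude $u'\le\Omega'$ lowers the cost. For $\eta_0=0$ the eigenvalues of $K$ become $\pm u-\zeta/2$ and $\pm u'+\zeta/2$. Evaluating them at $\zeta=\pm(\Omega-\Omega')$ gives $T\ge2\Theta/(\Omega+\Omega')$. The echo applied to $(\Omega A_x+\Omega'B_x)/2$ attains this value.

\paragraph{Finite pulses and decoherence:}
The lower bounds hold for single-qubit pulses of any length, whereas the constructions take them to be instantaneous. Pulses of total length $t_p$, applied with the coupler drive off, add at most $t_p(|\zeta|/4+|\delta_1|/2+|\delta_2|/2)$ to Eq.~(\ref{eq:seqbound}). Errors of the pulses themselves and of the drive amplitude are not corrected.

As an illustration we insert values from Ref.~\cite{Ganzhorn}: $T_0=103$\,ns, $|\zeta|T_0=0.299$, $\eta=20$\,mrad and $|\delta_{1,2}|\le(4\,\mu{\rm s})^{-1}$. The ZZ term alone gives the bare gate an error of $\frac45\sin^2(\zeta T_0/4)=4.5\times10^{-3}$. With ideal pulses, Eq.~(\ref{eq:seqbound}) bounds the combined error of types B--E below $10^{-6}$. On that device, however, the additional $T_0$ would add about $3\times10^{-3}$ of decoherence error and use up most of the gain. Equation~(\ref{eq:325}) shows that any first-order robust sequence needs at least two thirds of this additional time.

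\section{Conclusion}

We have determined the minimum duration of every exchange-based two-qubit gate that is immune to ZZ crosstalk and to a two-valued drive phase. The iSWAP gate needs exactly twice its bare duration to become independent of ZZ. Within that time, phase offsets and detunings can be cancelled to first order as well. Protection against an unknown ZZ coupling thus pays off only when the error it removes exceeds the decoherence of roughly one more gate. A stable coupling is better calibrated~\cite{Vidal,Chen} or removed in hardware~\cite{Sung,Inoue}.

We report no measurement and do not claim a fidelity above those of Refs.~\cite{Ganzhorn,Inoue}. The minimum at first order in $\zeta$ is only located between $5T_0/3$ and $2T_0$. Its exact value, and the limits for protocols that use higher transmon levels, remain open.

\clearpage
\onecolumngrid
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
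\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary Material}\end{center}

\section{Eigenphase bounds}
\label{s:eigen}

The magic basis consists of $\ket{00}+\ket{11}$, $i(\ket{00}-\ket{11})$, $i(\ket{01}+\ket{10})$ and $\ket{01}-\ket{10}$, each divided by $\sqrt2$. The two bounds below are forms of the standard tools of Refs.~\cite{Khaneja,Childs,Yuan}. We prove them as they are used here.

{\bf Reduced phases.} The eigenvalues of a matrix in ${\rm SU}(4)$ can be written as $e^{-i\gamma_j}$ with $\sum_j\gamma_j=0$. If $\gamma_j-\gamma_k>2\pi$, we replace this pair by $\gamma_j-2\pi$ and $\gamma_k+2\pi$. The step preserves the sum, does not enlarge the range of the phases, and strictly lowers $\sum_j\gamma_j^2$. The possible lists form a discrete set, so the procedure ends with a list of spread at most $2\pi$. Such a list consists of four consecutive terms of the ordered sequence of all phases of the eigenvalues, counted with multiplicity. Shifting it by one term changes its sum by $2\pi$. The list with zero sum is therefore unique, and it lies within the range of any other list with zero sum.

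{\bf Proof of Eq.~(\ref{eq:speed}).} Let $K$ first be piecewise constant. On each piece $M(t)$ is an analytic unitary family, so its eigenvalues $e^{-i\gamma_j(t)}$ and orthonormal eigenvectors $v_j(t)$ can be chosen analytic~\cite{Kato}. From $\dot M=-iMK$ we get $\dot\gamma_j=\langle v_j,Kv_j\rangle$. Joining the pieces continuously from $\gamma_j(0)=0$ gives
\begin{equation}
\sum_j\gamma_j(T)=0,\qquad\int_0^Ta\,dt\le\gamma_j(T)\le\int_0^Tb\,dt.
\label{s:lift}
\end{equation}
For general $K$ we replace $K$, $a$ and $b$ by their averages over ever finer intervals and take a convergent subsequence of the phases. Passing to reduced phases preserves the bounds. Equation~(\ref{s:lift}) holds in any dimension.

{\bf Proof of Eq.~(\ref{eq:theta}).} By Eq.~(\ref{eq:KAK}), $G^{\mathsf T}G=c^2k_2^{\mathsf T}e^{-i(\theta_1XX+\theta_2YY+\theta_3ZZ)}k_2$ with $c^2=\pm1$. Its eigenvalues are $c^2e^{-i\beta_j(\theta)}$, where
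\begin{equation}
\beta(\theta)=(\theta_1+\theta_2-\theta_3,\ \theta_1-\theta_2+\theta_3,\ -\theta_1+\theta_2+\theta_3,\ -\theta_1-\theta_2-\theta_3).
\end{equation}
Let $\gamma_j$ be the reduced phases, reordered so that $e^{-i\gamma_j}=c^2e^{-i\beta_j(\theta)}$. Since they add up to zero, $\gamma=\beta(\theta')$ with $\theta'=\frac12(\gamma_1+\gamma_2,\gamma_1+\gamma_3,\gamma_2+\gamma_3)$. For either sign of $c^2$ we have $\theta'_k\equiv\theta_k\pmod\pi$. As $|\theta_k|\le\pi/2$, it follows that $|\theta_k'|\ge|\theta_k|$. The numbers $\pm\gamma_j$ run through all eight sums $\pm\theta_1'\pm\theta_2'\pm\theta_3'$. Hence $\max_j|\gamma_j|=\sum_k|\theta_k'|\ge\Theta$.

\section{Global phase of an immune gate}
\label{s:phase}

Two representatives of a gate in ${\rm SU}(4)$ differ by a fourth root of unity. By continuity, this factor is constant on an interval of $\zeta$ on which the gate is correct. Suppose now that $U(\eta_0,\zeta)=G$ and $U(-\eta_0,\zeta)=cG$ with $c\ne1$. At some intermediate $\eta$, the overlap $f=\Tr(G^\dagger U)/4$ either vanishes, so that $\epsilon=4/5$, or has an argument that is an odd multiple of $\pi/4$. In the second case $e^{-i\arg f}G^\dagger U$ has determinant $-1$. Its eigenphases $\gamma_j\in(-\pi,\pi]$ then obey $\sum_j|\gamma_j|\ge\pi$, and
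\begin{equation}
4-4|f|=\sum_j(1-\cos\gamma_j)\ge\frac2{\pi^2}\sum_j\gamma_j^2\ge\frac12 .
\end{equation}
Thus $|f|\le7/8$ and $\epsilon\ge3/16$ at that value of $\eta$.

\section{Optimal protocols at finite jitter}
\label{s:jitter}

We use a symmetric three-pulse block of the kind familiar from composite pulses~\cite{Levitt}. It consists of drives of lengths $a/\Omega$, $b/\Omega$ and $a/\Omega$ at amplitude $\Omega$ and phase $\varphi=0$. The middle drive is enclosed by $XX$ pulses, which reverse the sign of $\eta$. The ZZ evolution commutes with the block and factors out. The rest is the identity on the even doublet. On the odd doublet, with $R_\pm(a)=\exp[-\frac{ia}2(\cos\eta\,\sigma_x\pm\sin\eta\,\sigma_y)]$, it is
\begin{align}
R_+(a)R_-(b)R_+(a)&=q_0-i(q_x\sigma_x+q_y\sigma_y),\\
q_y&=\sin\eta\,\Big\{\sin a\cos\tfrac b2-\big[1+(1-\cos a)\cos2\eta\big]\sin\tfrac b2\Big\}.
\end{align}
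For small $a>0$ we choose
\begin{equation}
\tan\frac b2=\frac{\sin a}{1+(1-\cos a)\cos2\eta_0}.
\end{equation}
At both $\eta=\pm\eta_0$ this gives $q_y=0$, $q_x=2\cos\eta_0\sin(b/2)$ and $q_0>0$. Apart from the ZZ factor, the block is then exactly $e^{-i\chi A_x/2}$ with $\sin(\chi/2)=q_x$. We have $b=2a+O(a^3)$ and $\chi=4a\cos\eta_0+O(a^3)$. For every sufficiently large $N$ we can therefore choose $a$ such that $\chi=\vartheta/N$. The $N$ blocks give $e^{-i\vartheta A_x/2}e^{-i\zeta tZZ/4}$ at both phases, in the time
\begin{equation}
t=N(2a+b)/\Omega=\vartheta/w+O(N^{-2}).
\end{equation}
Inserting them into the three echoes of the main text gives an immune protocol of duration $T_{\min}+O(N^{-2})$.

The $XX$ pulses also reverse both detunings. Their signed duration in a block is $(2a-b)/\Omega=O(a^3)$. By the Dyson expansion, bounded detunings change a block by $O(a^2)$ and the whole gate by $O(1/N)$, uniformly in $\zeta$.

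\section{Error of a partly refocused evolution}
\label{s:floquet}

Let $i\dot W=V(t)W$ on $[0,1]$ with $W(0)=\mathbf 1$ and $V$ traceless and Hermitian. Assume $\|V(t)\|\le x<\pi$ and $\|\int_0^1V\,dt\|\le m$. We show that $W(1)=e^{-iF}$ with a traceless Hermitian $F$ and
\begin{equation}
\|F\|\le\sqrt{\pi^2+x^2+2\pi m}-\pi\le\frac{x^2}{2\pi}+m.
\label{s:F}
\end{equation}
The estimate is related to spectral bounds for off-diagonal perturbations~\cite{KMM}.

By Eq.~(\ref{s:lift}), the eigenphases of $W(1)$ can be chosen in $[-x,x]$ with zero sum. This defines $F$. Let $\gamma>0$ be an eigenvalue of $F$ with eigenvector $v$. The function $\psi(t)=e^{i\gamma t}W(t)v$ is periodic and obeys $V\psi=\gamma\psi+i\dot\psi$. For $\psi=\sum_k\psi_ke^{2\pi ikt}$ this means $V\psi=\sum_k(\gamma-2\pi k)\psi_ke^{2\pi ikt}$.

We split $\psi=p_0+p_-+p_+$ into the parts with $k=0$, $k<0$ and $k>0$, and set $p=p_0+p_-$. In the scalar product of $L^2[0,1]$, the real part of $\langle p-p_+,V\psi\rangle$ gives
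\begin{equation}
\langle p,Vp\rangle-\langle p_+,Vp_+\rangle\ge\gamma\|p\|^2+2\pi\|p_-\|^2+(2\pi-\gamma)\|p_+\|^2.
\end{equation}
Since $\langle p_+,Vp_+\rangle\ge-x\|p_+\|^2$ and $\gamma+x<2\pi$, we conclude that $p\ne0$ and
\begin{equation}
\gamma\|p\|^2\le\langle p,Vp\rangle-2\pi\|p_-\|^2.
\label{s:rayleigh}
\end{equation}
Choose a constant unit function along $p_0$ and a negative-frequency unit function along $p_-$. The choice is arbitrary if the corresponding part vanishes. The compression of $V$ to their span is a $2\times2$ matrix $y_0+\mathbf y\cdot\boldsymbol\sigma$ with $|y_0|+|\mathbf y|\le x$ and $y_0+y_z\le m$. By Eq.~(\ref{s:rayleigh}), $\gamma$ is at most the largest eigenvalue of $y_0+\mathbf y\cdot\boldsymbol\sigma+\pi(\sigma_z-1)$. Hence $\gamma+\pi\le y_0+\rho$ with $\rho=|\mathbf y+\pi\hat{\mathbf z}|$. Using $|\rho-\pi|\le|\mathbf y|$,
\begin{equation}
(y_0+\rho)^2=\pi^2+2\pi(y_0+y_z)+y_0^2+|\mathbf y|^2+2y_0(\rho-\pi)\le\pi^2+2\pi m+x^2.
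\end{equation}
This proves the bound for positive eigenvalues. Negative eigenvalues follow by applying it to $-V(1-t)$, which generates $W(1)^{-1}$.

\section{Bounds at finite order in the ZZ coupling}
\label{s:order}

If $\tau\ge\Theta_\kappa$, Eq.~(\ref{eq:trade}) holds trivially. We therefore assume $\tau<\Theta_\kappa\le3\pi/2$.

{\bf Stability of the lower bound.} For $\zeta=w$ and for $\zeta=-w$ we write $U(\pm\eta_0,\zeta)=U(\pm\eta_0,0)\,W_\pm$. After time is rescaled to $[0,1]$, $W_\pm$ is generated by $V=(\zeta T/4)\,U^\dagger ZZ\,U$, where $U$ is the propagator at $\zeta=0$. Section~\ref{s:floquet} applies with
\begin{equation}
x=\tau/2<\pi,\qquad m=wT_{ZZ}/4,
\end{equation}
and gives $W_\pm=e^{-iF_\pm}$. Let $r$ be a bound on $\|F_\pm\|$ for both signs of $\zeta$. Then
\begin{equation}
G^{\mathsf T}G=e^{iE_-^{\mathsf T}}e^{iF_-^{\mathsf T}}\,M(T)\,e^{iF_+}e^{iE_+}.
\end{equation}
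Switching on the four exponentials one after the other continues the path $M(t)$ to $G^{\mathsf T}G$. The added generators are traceless, and their norms integrate to at most $2r+2\kappa$. Equation~(\ref{eq:speed}) gives $\alpha_1\le\tau+2r+2\kappa$ from $\zeta=w$, and the same bound on $-\alpha_4$ from $\zeta=-w$. By Eq.~(\ref{eq:theta}),
\begin{equation}
\Theta_\kappa\le\tau+2r.
\label{s:stable}
\end{equation}

{\bf First order.} Taking $r$ from Eq.~(\ref{s:F}) turns Eq.~(\ref{s:stable}) into
\begin{equation}
2\pi+\Theta_\kappa-\tau\le\sqrt{4\pi^2+\tau^2+2\pi wT_{ZZ}}.
\end{equation}
The left side is positive. Squaring gives $\Theta_\kappa(4\pi+\Theta_\kappa)\le2\tau(2\pi+\Theta_\kappa)+2\pi wT_{ZZ}$, which is Eq.~(\ref{eq:trade}).

{\bf Order $n$.} We split either of the $W_\pm$ at the time $T/2$ as $W=W_2W_1$. By assumption, $W_1-W_2^{-1}=W_2^{-1}(W-\mathbf 1)=O(\zeta^{n+1})$. Each half lasts $T/2$ and the perturbation has norm $|\zeta|/4$. The Dyson formula thus bounds the $(n+1)$th derivatives of $W_1$ and $W_2^{-1}$ by $(T/8)^{n+1}$ at every real $\zeta$. Taylor's theorem at $|\zeta|=w$ gives
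\begin{equation}
2\sin\frac{\|F\|}2=\|W-\mathbf 1\|=\|W_1-W_2^{-1}\|\le\frac{2\,(\tau/4)^{n+1}}{(n+1)!}.
\end{equation}
Together with Eq.~(\ref{s:stable}) this is Eq.~(\ref{eq:order}). Its left side increases with $\tau=\pi T/(2T_0)$. At $(n,T/T_0)=(2,1.83)$, $(3,1.96)$ and $(4,1.99)$ it equals $3.122$, $3.137$ and $3.136$, all below $\pi$.

For the iSWAP gate the reduced phases of $G^{\mathsf T}G$ are $(\pi,0,0,-\pi)$, so one sign of $\zeta=\pm w$ suffices. Any nominal value $|\zeta_0|\le w$ lies within $w$ of one of these two points. The iSWAP bounds therefore also hold for robustness around such a $\zeta_0$.

\section{Error bound for the protected {i}SWAP gate}
\label{s:seq}

After the exact cancellation of $\zeta$ and $\delta_+$, Eqs.~(\ref{eq:tog1}) and (\ref{eq:tog2}) describe two independent doublets. Each is driven for an interval of length $\pi$ in the variable $v=\Omega t$.

{\bf Odd doublet.} The generator is $\frac12[\cos\eta\,\sigma_x+s(\sin\eta\,\sigma_y+d\,\sigma_z)]$. Replacing $\cos\eta$ by one changes the propagator by at most $\frac\pi2(1-\cos\eta)\le\pi\eta^2/4$. In the interaction picture of $\sigma_x/2$, the remaining term has $m=0$ by Eq.~(\ref{eq:zero}) and $x=\frac\pi2(\sin^2\eta+d^2)^{1/2}<\pi$. By Eq.~(\ref{s:F}), the distance from $e^{-i\pi\sigma_x/2}$ is at most
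\begin{equation}
\frac{\pi\eta^2}4+\frac\pi8(\eta^2+d^2)\le1.2\,\eta^2+0.4\,d^2.
\end{equation}

{\bf Even doublet.} At $d=0$, each of windows 5 and 6 rotates about the axis $(\cos\eta,s\sin\eta,0)$ by an angle $a(v)$ that rises to $\pi/4$ and returns to zero. The result is the identity for every $\eta$. In the interaction picture of this motion, the detuning term is
\begin{equation}
\frac{sd}2\big[\cos a\,\sigma_z+\sin a\,(\cos\eta\,\sigma_y-s\sin\eta\,\sigma_x)\big].
\end{equation}
The $\sigma_y$ and $\sigma_z$ parts cancel between the two windows, and $\int\sin a\,dv=2-\sqrt2$ in each window. Thus $m=(2-\sqrt2)|d\sin\eta|$ and $x=\pi|d|/2$. By Eq.~(\ref{s:F}), the distance from the identity is at most
\begin{equation}
\frac\pi8d^2+(2-\sqrt2)|d\,\eta|\le1.2\,\eta^2+0.5\,d^2.
\end{equation}
The larger of the two distances gives Eq.~(\ref{eq:seqbound}). Finally, $\|U-G\|\le\lambda$ implies $\operatorname{Re}\Tr(G^\dagger U)/4\ge1-\lambda^2/2$, and hence $\epsilon\le4\lambda^2/5$.

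\end{document}
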